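# The Goldman formula on twisted wild character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the quasi-Poisson Goldman formula from flat connections to meromorphic connections with arbitrary irregular singularities. The formula holds for every connected complex reductive group, with any number of levels, any ramification, and any twisting of the structure group. As an application we prove the conjecture of Fairon and Fernández that the Boalch algebra of every coloured quiver is a Hamiltonian double quasi-Poisson algebra.

## 1. Introduction

### Previous results

Goldman [G] expressed the Poisson bracket of two invariant holonomy functions as a sum over the intersections of two loops. Nie [N] proved the quasi-Poisson version, for arbitrary functions of holonomies along paths between boundary base points. The case of GLₙ is due to Massuyeau and Turaev [MT].

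Li-Bland and Ševera [LS1] independently proved the formula, allowing several base points per boundary circle, and extended it to quilted surfaces. These include Boalch's untwisted one-level fission spaces [LS2]. Gluing such spaces gives in principle an inductive way to compute untwisted wild brackets, but not a closed formula in the Stokes multipliers.

Boalch [B2] and Boalch–Yamakawa [BY] constructed quasi-Hamiltonian *two-forms* on all twisted wild representation varieties. Explicit *brackets* are known in special cases:

- rank two [FN, BT];
- second-order poles with regular leading term [U, B1];
- GLₙ with an unramified pole of any order whose leading term has distinct eigenvalues [X];
- certain quiver examples [V, FF, FF2].

There are also cluster descriptions of linear Stokes data [GK].

Even for the spaces attached to coloured quivers, Fairon and Fernández [FF, §1.2] note that the quasi-Poisson bracket "is unknown in general". They conjecture that the corresponding Boalch algebras carry Hamiltonian double quasi-Poisson structures, and they prove this for the interval and the triangle.

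### What is new

**Theorem A** (§2.3) is a closed intersection formula for the quasi-Poisson bracket on every twisted wild representation variety. It has one new kind of term: at level $k$, two paths interact when they cross into a neighbourhood of a pole at angular distance less than $\pi/k$. Nie's theorem is the case with no twist and all irregular types zero. To my knowledge, no such formula was known for general ramified or multi-level irregular types.

**Theorem B** (§5) proves the Fairon–Fernández conjecture for all coloured quivers, with an explicit bracket.

The proof of Theorem A does not use the tame formula. It uses intersection cocycles, as in [G, LS1], and the polygon description of the two-form, as in [LS2]. The "tails" of §3.1 are motivated by rapid decay homology [BE] and by Boalch's decomposition by levels [B2].

## 2. Setting and main theorem

### 2.1 Stokes representations

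We recall the spaces of [BY]. Paths are composed from left to right, as in [N]. Reversing all paths gives the convention of [B2, BY].

Let $G$ be a connected complex reductive group with an invariant nondegenerate symmetric form $(\,,)$ on $\mathfrak g$. Let $\Gamma$ be a discrete group of automorphisms of $G$ preserving the form. Let $\widehat\Sigma$ be a compact connected oriented surface with boundary loops $\partial_1,\dots,\partial_m$ based at $p_1,\dots,p_m$, where $m\ge1$. Fix a homomorphism $\tau$, the *twist*, from its fundamental groupoid to $\Gamma$.

The following data are chosen at each boundary circle. We suppress its index.

The *halo* is a closed collar with positively oriented coordinates $(t,r)\in\mathbb R/2\pi\mathbb Z\times[0,1]$. The boundary is $r=0$, and $p=(0,0)$. The circle $r=1$ is the *rim*. The complement of all the halos is the *core*.

The *irregular type* is a finite sum $Q=\sum_{k\in\mathbb Q_{>0}}Q_kz^{-k}$, with the $Q_k$ in a Cartan subalgebra and $t=-\arg z$. Let $H\subset G$ be its centraliser, and put
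$$H(\partial)=\{h\in G\tau(\partial):\ \mathrm{Ad}_hQ_k=e^{2\pi \mathrm ik}Q_k\text{ for all }k\}.$$
This set is assumed nonempty, so it is a coset of $H$.

Decompose $\mathfrak g=\bigoplus_q\mathfrak g_q$, where $[Q,x]=qx$ on $\mathfrak g_q$. Then $\mathfrak g_0=\mathfrak h$, and $\mathfrak g_q\perp\mathfrak g_{q'}$ unless $q+q'=0$.

If an exponent $q\neq0$ has leading term $cz^{-k}$, its *level* is $k$, and we put $\ell_q(t)=ce^{\mathrm ikt}$ for $t\in\mathbb R$. We say that $q$ *supports* $d\in\mathbb R$ if $\ell_q(d)$ is real and negative. Set
$$\mathfrak s_d=\bigoplus_{q\text{ supports }d}\mathfrak g_q .$$
The direction $d$ is *singular* if $\mathfrak s_d\ne0$. The base direction $0$ is taken nonsingular.

If $q$ and $q'$ support $d$, then so does $q+q'$, and its level is the larger of their levels. Hence $\mathfrak s_d$ is a nilpotent Lie algebra, and $\mathfrak s_d=\mathfrak s_d^{>k}\rtimes\mathfrak s_d^{\le k}$, where superscripts restrict the level. Each element of the Stokes group $\exp\mathfrak s_d$ factors uniquely as $S=S^{>k}S^{\le k}$.

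Remove the points $(d,1)$, for $d$ singular, to get a surface $\Sigma$. Let $\Pi$ be its fundamental groupoid based at the $p_i$. Let $\sigma_d$ be the loop at $p$ that runs through the halo from $t=0$ to $t=d$, circles the puncture clockwise, and returns. The *twisted wild representation variety* $\mathcal R$ consists of the homomorphisms $\rho:\Pi\to G\rtimes\Gamma$ lifting $\tau$ such that, at every boundary circle,
$$h:=\rho(\partial)\in H(\partial),\qquad S_d:=\rho(\sigma_d)\in\exp\mathfrak s_d .$$
Note that $S_{d+2\pi}=hS_dh^{-1}$. The group $\mathbf H=\prod H_i$ acts on $\mathcal R$ by changing the frames at the base points.

### 2.2 The two-form and the bracket

Let $\theta,\bar\theta$ be the left and right Maurer–Cartan forms. For group-valued maps $g_j$ put
$$\Omega(g_1,\dots,g_N)=-\tfrac12\sum_j\big((g_1\cdots g_{j-1})^*\theta,\ g_j^*\bar\theta\big).$$
This satisfies $\Omega(\dots,g,g',\dots)=\Omega(\dots,gg',\dots)+\Omega(g,g')$.

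At each circle let $d_1<\dots<d_n$ be the singular directions in $(-2\pi,0)$, and write $S_j=S_{d_j}$. With the usual generators, $\mathcal R$ is defined by the relation
$$\prod_j a_jb_ja_j^{-1}b_j^{-1}\ \prod_{i=1}^m C_i^{-1}h_iS_{i,1}\cdots S_{i,n_i}C_i=1,\qquad C_1=1. \tag{1}$$

By [BY, Theorems 1 and 21], $\mathcal R$ is a smooth twisted quasi-Hamiltonian $\mathbf H$-space with moment map $\mu=(h_i^{-1})_i$. It is the reduction, for a free $G$-action and hence at a regular value, of a fusion product of fused doubles and fission spaces. Its two-form is
$$\omega=\Omega(\text{the letters of the word (1)}). \tag{2}$$

To see (2), put $L_j=S_j\cdots S_nC$, $L_{n+1}=C$ and $B=hS_1\cdots S_n$. The fission two-form of [B2, §3] and [BY] is half of
$$(C^*\bar\theta,\mathrm{Ad}_BC^*\bar\theta+B^*\bar\theta)+(L_1^*\bar\theta,h^*\theta)-\sum_j(L_j^*\theta,L_{j+1}^*\theta).$$
It therefore equals
$$\Omega(C^{-1},BC)+\Omega(h,L_1)+\sum_j\Omega(S_j,L_{j+1})=\Omega(C^{-1},h,S_1,\dots,S_n,C).$$
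The fused double has form $\Omega(a,b,a^{-1},b^{-1})$, and fusion adds $\Omega(\mu_1,\mu_2)$. This gives (2).

For a function $f$, define $\chi_f\in\operatorname{Lie}\mathbf H$ by $(\chi_f,x)=\frac d{ds}\big|_0f(e^{-sx}\cdot\rho)$. The quasi-Poisson bracket associated with $\omega$ is $\{f,g\}=dg(X_f)$, where $X_f$ is characterised by
$$\mu^*\theta(X_f)=-\tfrac12(1+\mathrm{Ad}_\mu^{-1})\chi_f, \tag{3}$$
$$\omega(X_f,\cdot)=df-\tfrac14\big(\chi_f,\mu^*(\theta-\bar\theta)\big). \tag{4}$$
This is the standard correspondence of [AKM, §10] and [ABM, §5], in the present sign conventions. Twisted spaces satisfy the same axioms for a disconnected group, and the same equations apply.

Equations (3) and (4) have at most one solution, by the axiom $\ker\omega\cap\ker d\mu=0$. We will construct that solution. Only in §5, in an untwisted case, do we use the quasi-Jacobi identity that the correspondence provides:
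$$\{f_1,\{f_2,f_3\}\}+\text{cyclic}=\tfrac14(\chi_{f_1},[\chi_{f_2},\chi_{f_3}]). \tag{5}$$

### 2.3 The formula

Fix $\rho\in\mathcal R$, and let $E$ be its adjoint local system on $\Sigma$. Trivialise $E$ on the universal cover of each punctured halo by transport from $(0,0)$. For nonsingular $t$ we have
$$\mathfrak g=\mathfrak h\oplus\bigoplus_k(\mathfrak n_t^{k,+}\oplus\mathfrak n_t^{k,-}),\qquad 
\mathfrak n_t^{k,\pm}=\bigoplus_{\substack{q\text{ of level }k\\ \pm\operatorname{Im}\ell_q(t)>0}}\mathfrak g_q. \tag{6}$$
Denote the projections by $\xi\mapsto\xi^0$ and $P_t^{k,\pm}$. The adjoint of $P_t^{k,\pm}$ is $P_t^{k,\mp}$. Since $\mathrm{Ad}_h\mathfrak n_t^{k,\pm}=\mathfrak n_{t+2\pi}^{k,\pm}$, these projections descend to the fibres of $E$. The projection $\xi\mapsto\xi^0$ is defined and flat on the whole halo.

For nonsingular $t\le t'$, define the truncated transport by
$$T^k_{t,t'}=\mathrm{Ad}\Big(\prod_{t<d<t'}S_d^{\le k}\Big),\qquad T^k_{t',t}=(T^k_{t,t'})^{-1},$$
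where $d$ increases from left to right in the product.

Let $x\ne y$ be points of the same punctured rim, and let $\xi\in E_x$, $\eta\in E_y$. Choose a lift $t\in\mathbb R$ of $x$ and put
$$K(\xi,\eta)=\sum_k\ \sum_{\substack{t'\text{ a lift of }y\\|t'-t|<\pi/k}}\epsilon\,\big(P_t^{k,\epsilon}\xi,\ T^k_{t,t'}P_{t'}^{k,-\epsilon}\eta\big),\qquad\epsilon=\operatorname{sgn}(t'-t).$$
Here $\xi$ and $\eta$ are read in the trivialisation at $t$ and $t'$. The sum is finite and independent of the lift $t$. For points on different rims put $K=0$.

Let $\alpha$ be a path between base points and $\Phi$ a holomorphic function on $G\rtimes\Gamma$. Put $\Phi_\alpha(\rho)=\Phi(\rho(\alpha))$. Let $\xi$ be the flat section of $E$ along $\alpha$ whose initial value satisfies
$$(\xi,x)=\tfrac d{ds}\big|_0\Phi(e^{sx}\rho(\alpha))\qquad(x\in\mathfrak g).$$
Define $\eta$ in the same way from a path $\beta$ and a function $\Psi$.

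Assume that $\alpha$ and $\beta$ are in general position. This means that they are transverse to each other, to the rims and to the boundary, that they touch the boundary only at their ends, and that they do not meet on a rim.

At an interior crossing $x$, let $\varepsilon_x=\pm1$ be the orientation of $(\dot\alpha,\dot\beta)$. An end of $\alpha$ and an end of $\beta$ at the same base point also count as an intersection, with $\varepsilon_x=\pm\frac12$ by the same rule. Where a path crosses a rim, put $\nu=1$ if it enters the halo and $\nu=-1$ if it leaves.

**Theorem A.** *On every twisted wild representation variety,*
$$\boxed{\ \{\Phi_\alpha,\Psi_\beta\}=\sum_{\substack{x\in\alpha\cap\beta\\ \text{in the core}}}\varepsilon_x(\xi_x,\eta_x)+\sum_{\substack{x\in\alpha\cap\beta\\ \text{in a halo}}}\varepsilon_x(\xi_x^0,\eta_x^0)-\sum_{\substack{x\in\alpha\cap\text{rims}\\ y\in\beta\cap\text{rims}}}\nu_x\nu_y\,K(\xi_x,\eta_y).\ }$$

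The differentials $d\Phi_\alpha$ span the cotangent spaces. So the formula determines the whole bracket, and with it the Poisson bracket on the wild character variety $\mathcal R/\mathbf H$.

If $\tau$ is trivial and all irregular types vanish, then $K=0$ and $\xi^0=\xi$, and we recover the main theorem of [N]. Reductivity is needed only for the Stokes data. In this tame case the proof below applies to any Lie group with an invariant scalar product.

## 3. Proof of Theorem A

We complete the weighted path $(\alpha,\xi)$ to a cycle $Z$. We then show that intersection with $Z$ is a tangent vector satisfying (3) and (4).

### 3.1 Tails

Fix a nonsingular $t$, a level $k$, a sign $\epsilon$ and $\xi\in\mathfrak g$. For nonsingular $s$ with $0\le\epsilon(s-t)<\pi/k$, define the *tail*
$$\zeta(s)=P_s^{k,\epsilon}\,T^k_{s,t}\,P_t^{k,\epsilon}\xi .$$
It is constant between consecutive singular directions and orthogonal to $\mathfrak h$, and $\zeta(t)=P_t^{k,\epsilon}\xi$.

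**Lemma 1.** *The tail vanishes for $s$ near $t+\epsilon\pi/k$. At each singular $d$ strictly between $t$ and $t+\epsilon\pi/k$, its one-sided values satisfy*
$$\zeta(d\pm)\perp\mathfrak h+\mathfrak s_d,\qquad\zeta(d-)-\mathrm{Ad}_{S_d}\zeta(d+)\in\mathfrak s_d .$$

*Proof.* Take $\epsilon=+$ and write $\mathfrak n=\mathfrak n_t^{k,+}$. An exponent $q$ of level $k$ has $\operatorname{Im}\ell_q(t)>0$ exactly when it supports a direction $d(q)\in(t,t+\pi/k)$. This direction is unique. For $s$ in the interval, $\operatorname{Im}\ell_q(s)$ has the sign of $d(q)-s$. Therefore
$$\mathfrak n=\bigoplus_{t<d<t+\pi/k}\mathfrak s_d^k,$$
and $P_s^{k,+}|_{\mathfrak n}$ is the projection onto the summands with $d>s$.

Fix $d$, and write $\mathfrak n=\mathfrak n_<\oplus\mathfrak s_d^k\oplus\mathfrak n_>$ according to whether $d(q)$ is less than, equal to, or greater than $d$. We claim that $\mathfrak s_d^{\le k}$ normalises each summand.

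- Adding to $q$ an exponent of level less than $k$ does not change its leading term.
- Adding an exponent of level $k$ that supports $d$ increases $\operatorname{Im}\ell_q(t)$ and does not change $\operatorname{Im}\ell_q(d)$.

This proves the claim.

It follows that $y(s)=T^k_{s,t}P_t^{k,+}\xi$ stays in $\mathfrak n$. Hence $\zeta(s)\in\mathfrak n$, and $\zeta(s)=0$ once $s$ exceeds every $d(q)$. The space $\mathfrak n$ is isotropic, contains $\mathfrak s_d^k$, and is orthogonal to $\mathfrak h$ and to all other levels. This gives the orthogonality statement.

Next, $y(d-)=\mathrm{Ad}(S_d^{\le k})y(d+)$. The value $\zeta(d+)$ is the $\mathfrak n_>$-component of $y(d+)$, and $\zeta(d-)$ is the $(\mathfrak s_d^k\oplus\mathfrak n_>)$-component of $y(d-)$. By the claim,
$$\zeta(d-)-\mathrm{Ad}(S_d^{\le k})\zeta(d+)\in\mathfrak s_d^k .$$
Comparing leading terms gives $[\mathfrak s_d^{>k},\mathfrak n]\subset\mathfrak s_d^{>k}$. So $\mathrm{Ad}(S_d^{>k})$ changes an element of $\mathfrak n$ only by an element of $\mathfrak s_d^{>k}$. This proves the last assertion.

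For $\epsilon=-$ the same argument applies on $(t-\pi/k,t)$, with $\mathfrak n_<$ and $\mathfrak n_>$ exchanged. ∎

### 3.2 The cycle

A *weighted arc* is an oriented arc with a flat section of $E$ along it. Starting from $(\alpha,\xi)$, we build a finite sum $Z$ of weighted arcs.

1. On the parts of $\alpha$ in the core, keep the weight $\xi$. On the parts in the halos, replace it by $\xi^0$.
2. Let $x$ be a rim crossing of $\alpha$, with lift $t$. For each $k$ and $\epsilon$, add the rim arc from $t$ to $t+\epsilon\pi/k$, cut at the punctures. Give it the weight $\nu_x\zeta$, where $\zeta$ is the corresponding tail of $\xi_x$.
3. Draw a small semicircle around each base point. Replace each end of $\alpha$ inside it by the two arcs of the semicircle joining that strand to the boundary. Orient them as continuations of the strand, and give each the weight $\frac12\xi^0$.

By (6) and Lemma 1, the incoming and outgoing weights balance at every interior point of $\Sigma$. Thus $Z$ is a locally finite cycle whose only free ends lie at punctures or on the boundary. It avoids the base points.

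Intersection with $Z$ therefore defines a cocycle on $\Pi$:
$$u(\gamma)=\sum_{x\in Z\cap\gamma}\varepsilon_x(Z,\gamma)\,Z_x ,$$
where each weight $Z_x$ is transported along $\gamma$ to its starting point.

We identify cocycles with infinitesimal deformations by $u(\gamma)=\delta\rho(\gamma)\,\rho(\gamma)^{-1}$. Then $T_\rho\mathcal R$ consists of the cocycles with $u(\partial)\in\mathfrak h$ and $u(\sigma_d)\in\mathfrak s_d$ at every circle.

### 3.3 The cocycle is tangent to $\mathcal R$ and satisfies (3)

For singular $d\in(-2\pi,0)$, draw $\sigma_d$ as the boundary of a thin *finger* around an arc from $p$ to $(d,1)$. Choose the fingers disjoint except at $p$. Choose them generic and thin enough that $Z$ meets each finger only in tails and in $\mathfrak h$-weighted arcs crossing from one long side to the other.

Suppose an arc crosses the finger from left to right, with weights $y_-$ and $y_+$ on its two sides. Its contribution to $u(\sigma_d)$ is
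$$y_--\mathrm{Ad}_{S_d}y_+ . \tag{7}$$
For an $\mathfrak h$-weighted arc we have $y_-=y_+\in\mathfrak h$, and (7) lies in $\mathfrak s_d$ because $[\mathfrak h,\mathfrak s_d]\subset\mathfrak s_d$. For a tail, (7) lies in $\mathfrak s_d$ by Lemma 1. Hence $u(\sigma_d)\in\mathfrak s_d$.

Put $f=\Phi_\alpha$. The component $\chi_i$ of $\chi_f$ at $p_i$ is the sum of $\pm\xi^0$ over the ends of $\alpha$ at $p_i$. The sign is $+$ for the terminal end and $-$ for the initial end. Each such end produces one arc of $Z$ meeting the beginning of $\partial_i$ and one meeting its end. Therefore
$$u(\partial_i)=\tfrac12(1+\mathrm{Ad}_{h_i})\chi_i\in\mathfrak h_i .$$
So $u\in T_\rho\mathcal R$. Since $\mu_i^*\theta=-h_i^*\bar\theta$, this identity is exactly (3).

### 3.4 The cocycle satisfies (4)

Remove the open fingers from $\Sigma$, and cut along generic disjoint representatives of the remaining generators. The result is a polygon $D$ whose sides $e_1,\dots,e_N$, in positive order, spell the word (1).

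Let $v\in T_\rho\mathcal R$. We extend $v$ to a cocycle on all paths in $\Sigma$, regarding $v(c)$ as a flat section along $c$. For each point $x$ that is not a base point, we may prescribe $v$ freely on one path from a base point to $x$. No continuity is required. We make these choices:

- If $x$ is interior to a side $e$, give the initial segment of $e$ ending at $x$ the value $\frac12v(e)$. This rule is unchanged when $e$ is reversed.
- If $x$ is any other point of a halo, give some halo path from $p$ to $x$ the value $0$.
- Elsewhere, choose arbitrarily.

Since $v(\partial)\in\mathfrak h$ and $v(\sigma_d)\in\mathfrak s_d$, the extension has three properties.

(a) If $c$ is a halo path from $p$ to $p$, or from $p$ to a point on no side, then $v(c)\in\mathfrak h$.

(b) If $c$ is a halo path from $p$ to a point of $\sigma_d$, then $v(c)\in\mathfrak h+\mathfrak s_d$. Here $d$ is the lift determined by $c$.

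(c) If $c$ crosses a finger inside the halo, then $v(c)=\pm\frac12(1+\mathrm{Ad}_{S_d}^{-1})v(\sigma_d)\in\mathfrak s_d$.

For a sum $Y$ of compact weighted arcs $(c,y)$, write $\langle Y,v\rangle=\sum(y,v(c))$. Let $Z_D$ be the part of $Z$ outside the open fingers.

**Lemma 2.** $\omega(u,v)=\langle Z_D,v\rangle$.

*Proof.* Trivialise $E$ on $D$. Put $U_j=u(e_1\cdots e_j)$ and $W_j=v(e_1\cdots e_j)$. Both vanish for $j=0$ and $j=N$. Formula (2) gives
$$\omega(u,v)=\tfrac12\sum_j\big[(U_j,W_{j-1})-(U_{j-1},W_j)\big]=\sum_j\Big(U_j-U_{j-1},\ \tfrac12(W_{j-1}+W_j)\Big).$$

For $x\in D$, let $W(x)$ be the value of $v$ on a path in $D$ from the initial vertex to $x$. By construction, $W=\frac12(W_{j-1}+W_j)$ on the interior of $e_j$.

An arc in $D$ with weight $y$ contributes $(y,W(\text{end})-W(\text{start}))$ to $\langle Z_D,v\rangle$. The terms at interior points cancel because the weights balance. The net weight leaving $D$ through $e_j$ is $U_j-U_{j-1}$, by the definition of $u$. The remaining terms therefore give the displayed sum. ∎

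We now compare $\langle Z_D,v\rangle$ with $df(v)=(\xi,v(\alpha))$. They differ in four ways.

*The tails were added.* Consider a piece of a tail outside the fingers with nonzero weight. Each of its endpoints is either a rim crossing of $\alpha$ or a point of some $\sigma_d$. By (a), (b) and the orthogonality in Lemma 1, the piece pairs to zero with $v$.

*The $\mathfrak h$-weighted arcs inside the fingers were omitted.* These pair to zero by (c).

*The weight $\xi-\xi^0$ was omitted on the halo segments of $\alpha$.* On each such segment $v$ lies in $\mathfrak h$, by (a). So these also pair to zero.

*The ends were moved.* Up to homotopy, a terminal end was prolonged forwards along a short initial segment of $\partial$, and backwards along a short final segment, each with weight $\frac12\xi^0$. This adds
$$\tfrac14\big(\xi^0,(1-\mathrm{Ad}_h^{-1})v(\partial)\big).$$
An initial end gives the same expression with the opposite sign.

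Consequently
$$\omega(u,v)=df(v)+\tfrac14\sum_i\big(\chi_i,\ h_i^*(\bar\theta-\theta)(v)\big).$$
Since $h_i^*(\bar\theta-\theta)=-\mu_i^*(\theta-\bar\theta)$, this is (4). Hence $u=X_f$.

### 3.5 Evaluation

We now have $\{\Phi_\alpha,\Psi_\beta\}=(u(\beta),\eta)$, which is a sum over $Z\cap\beta$.

The interior crossings of $\alpha$ and $\beta$ give the corresponding terms of the first two sums in Theorem A.

Consider an end of $\alpha$ and an end of $\beta$ at the same base point. The end of $\beta$ meets exactly one of the two semicircular arcs replacing the end of $\alpha$. The sign of this crossing is the orientation of $(\dot\alpha,\dot\beta)$. This gives the terms with $\varepsilon_x=\pm\frac12$.

Finally, a tail starting at $x$ has direction $\epsilon\partial_t$. At a rim crossing $y$, the transverse direction of $\beta$ is $-\nu_y\partial_r$. Their intersection sign is $-\epsilon\nu_y$. So a lift $t'$ of $y$ lying on the tail contributes
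$$-\epsilon\nu_x\nu_y(\zeta(t'),\eta_y)=-\epsilon\nu_x\nu_y\big(P_t^{k,\epsilon}\xi_x,\ T^k_{t,t'}P_{t'}^{k,-\epsilon}\eta_y\big).$$
Summing these contributions gives the third sum. Theorem A is proved. ∎

## 4. Brackets of Stokes multipliers

At one boundary circle, choose
$$-2\pi<t_0<d_1<t_1<\dots<d_n<t_n<0.$$
Let $f$ be a function of $S_1,\dots,S_n$. Write $df=\sum_j(\xi_j,S_j^*\bar\theta)$ at $\rho$, with $\xi_j\in\mathfrak g$. For $0\le j\le n$ put
$$M_j=\mathrm{Ad}_{S_j}^{-1}\xi_j-\xi_{j+1},$$
omitting undefined terms.

**Corollary 3.** *We have $S_j^*\bar\theta(X_f)=J(d_j-)-\mathrm{Ad}_{S_j}J(d_j+)$, where*
$$J(s)=\tfrac12\sum_l\operatorname{sgn}(s-t_l)\,M_l^0+\sum_{l,k}\ \sum_{\substack{t=t_l+2\pi w,\ w\in\mathbb Z\\|s-t|<\pi/k}}\epsilon\,P_s^{k,\epsilon}T^k_{s,t}P_t^{k,\epsilon}\mathrm{Ad}_h^wM_l,\qquad\epsilon=\operatorname{sgn}(s-t).$$

*Proof.* Represent $\sigma_{d_l}$ by the loop that goes straight from $p$ to $(t_{l-1},1)$, passes over the puncture, and returns straight from $(t_l,1)$. Since $X_f$ is linear in $df$, it is given by the sum of the cycles of these loops.

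The net weight entering the halo at $t_l$ is $M_l$. Its $\mathfrak h$-component runs towards $p$ and splits into two halves. One half crosses the fingers to its right, and the other crosses the fingers to its left. Its other components form the tails. Now apply (7). ∎

As a check, take $G=\mathrm{SL}_2$ with the trace form and $n\ge3$. Let $\mathsf e,\mathsf h,\mathsf f$ be the standard basis, and let $S_1=1+s_1\mathsf e$, $S_2=1+s_2\mathsf f$. For the function $s_1$ we can take $\xi_1=\mathsf f$, which gives $M_1=\mathsf f-s_1\mathsf h-s_1^2\mathsf e$. Then $J(d_2-)=\mathsf f-\frac12s_1\mathsf h$ and $J(d_2+)=-\frac12s_1\mathsf h$. Hence $\{s_1,s_2\}=1+s_1s_2$, as in the Flaschka–Newell bracket [FN].

## 5. The Fairon–Fernández conjecture

### 5.1 Statement

Let $\Bbbk$ be a field of characteristic zero. Partition $I=\{1,\dots,N\}$ into consecutive intervals, called *parts*, and let $\kappa(i)$ be the index of the part containing $i$. This specifies an ordered complete multipartite graph, that is, a monochromatic quiver.

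Let $A_0$ be the path algebra with idempotents $e_i$ and one arrow $v_{ij}\in e_iA_0e_j$ whenever $\kappa(i)\ne\kappa(j)$. Put
$$a=1+\sum_{i>j}v_{ij},\qquad b=1+\sum_{i<j}v_{ij}.$$
The *Boalch algebra* $A$ [B3, FF] is obtained by adjoining elements $w_{ij}\in e_iAe_j$ for $i\neq j$, and invertible elements $\gamma_i$ of $e_iAe_i$, subject to
$$ab=w_+\gamma w_-,\qquad w_+=1+\sum_{i<j}w_{ij},\quad w_-=1+\sum_{i>j}w_{ij},\quad\gamma=\sum_i\gamma_i. \tag{8}$$

We recall Van den Bergh's definitions [V]. All derivations and brackets vanish on the $e_i$, and $A\otimes A$ has the outer bimodule structure. A *double bracket* is a bilinear map $A\times A\to A\otimes A$ that is a derivation in its second argument and satisfies $\{\!\{x,y\}\!\}=-\{\!\{y,x\}\!\}^\circ$, where $\circ$ exchanges the factors. It is *quasi-Poisson* if its associated triple bracket equals the standard triple bracket $\{\!\{-,-,-\}\!\}_{\rm qP}$ of [V, §5.1] and [FF, §2.1]. The element $\gamma$ is a *moment map* if, for all $s\in I$ and $x\in A$,
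$$\{\!\{\gamma_s,x\}\!\}=\tfrac12\big(x\gamma_s\otimes e_s+xe_s\otimes\gamma_s-\gamma_s\otimes e_sx-e_s\otimes\gamma_sx\big). \tag{9}$$

Decompose an element $y$ of a bimodule into blocks $e_iye_j$, and write
$$y=y_L+R_-y+R_+y+y_U .$$
Here $y_L$ and $y_U$ collect the blocks with $\kappa(i)>\kappa(j)$ and $\kappa(i)<\kappa(j)$ respectively. The term $R_-y$ consists of the blocks with $i>j$ in the same part, plus half of the diagonal part $y^0$. The term $R_+y$ is defined in the same way with $i<j$.

For an arrow $x=v_{ij}$, put $X=e_j\otimes e_i$ and
$$(m_0,m_1,m_2)=\begin{cases}(-aX,\ Xa,\ 0)&\text{if }i>j,\\(0,\ -bX,\ Xb)&\text{if }i<j.\end{cases}$$
Define
$$\begin{aligned}
\{\!\{x,a\}\!\}&=(m_0)_La+a(m_1)_L+[c_1,a],& c_1&=R_-m_0-R_+(m_1+m_2),\\
\{\!\{x,b\}\!\}&=(m_1)_Ub+b(m_2)_U+[c_2,b],& c_2&=R_-(m_0+m_1)-R_+m_2 .
\end{aligned}\tag{10}$$
The first right-hand side has only $L$-blocks, and the second has only $U$-blocks. These blocks define $\{\!\{x,y\}\!\}\in A_0\otimes A_0$ for all arrows $y$.

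**Theorem B.** *Formula (10) extends uniquely to a double quasi-Poisson bracket on $A$, and $\gamma$ is a moment map. Over $\mathbb C$ it induces the bracket of Boalch's quasi-Hamiltonian structure on each representation space. Consequently, the Boalch algebra of every coloured quiver is a Hamiltonian double quasi-Poisson algebra, and every fission algebra carries an $H_0$-Poisson structure.*

The last sentence is the conjecture of [FF] together with its stated consequence. Fairon and Fernández prove that both follow from the monochromatic case (see [FF, §1.2.1]). It therefore suffices to prove the other assertions.

### 5.2 Proof

**Step 1: formula (10) gives the geometric bracket.** Let $V=\bigoplus V_j$ be a graded complex vector space, and give $G=\mathrm{GL}(V)$ the trace form. Take $\widehat\Sigma$ to be a disc, with the two-level irregular type
$$Q|_{V_j}=-\mathrm i\,\big(\kappa(j)z^{-2}+jz^{-1}\big).$$
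The singular directions and the blocks of their Stokes algebras are listed below. Some of these algebras may be zero, which does no harm.

| Direction | $-7\pi/4$ | $-3\pi/2$ | $-5\pi/4$ | $-3\pi/4$ | $-\pi/2$ | $-\pi/4$ |
|---|---|---|---|---|---|---|
| Level | 2 | 1 | 2 | 2 | 1 | 2 |
| Blocks | $U$ | upper, within parts | $L$ | $U$ | lower, within parts | $L$ |

The relation $hS_1\cdots S_6=1$ becomes (8) under the substitution
$$a=S_3,\quad b=S_4,\quad w_+=(S_1S_2)^{-1},\quad w_-=(S_5S_6)^{-1},\quad\gamma=h^{-1}.$$
Thus $\mathcal R=\operatorname{Rep}(A,V)$, which is a nonempty open subset of the vector space $\operatorname{Rep}(A_0,V)$.

This is Boalch's quasi-Hamiltonian space of invertible representations [B3, Proposition 5.3]. His presentation arranges the factors other than $a,b$ differently, but this does not affect the two-form. Indeed, $\Omega(g,g')=0$ whenever one argument lies in a parabolic subgroup and the other lies in its unipotent radical. So in either presentation the form is $\Omega(a,b)-\Omega(w_+,\gamma,w_-)$.

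The matrix entry $x_{pq}$ of an arrow is $\operatorname{tr}(Xa)$ or $\operatorname{tr}(Xb)$, where now $X=E_{qp}$ is a matrix unit. In Corollary 3 we can therefore take $\xi_3=aX$ or $\xi_4=bX$, respectively. This gives $(M_2,M_3,M_4)=(m_0,m_1,m_2)$, and the other $M_l$ vanish.

A level-two tail ends at the first level-two direction it meets. Level-one tails pass $d_3$ and $d_4$ unchanged, because $a^{\le1}=b^{\le1}=1$. They carry the lower blocks within parts to the right, and the upper blocks within parts to the left. No term with $w\ne0$ reaches $d_3$ or $d_4$. Hence
$$\begin{aligned}J(d_3-)&=c_1+(m_0)_L,& J(d_3+)&=c_1-(m_1)_L,\\ J(d_4-)&=c_2+(m_1)_U,& J(d_4+)&=c_2-(m_2)_U.\end{aligned}$$
Corollary 3 now gives exactly (10). In Sweedler notation, for all arrows $x,y$,
$$\{x_{pq},y_{rs}\}=\{\!\{x,y\}\!\}'_{rq}\,\{\!\{x,y\}\!\}''_{ps}. \tag{11}$$

**Step 2: the bracket is quasi-Poisson on $A_0$.** The identities to be proved have rational coefficients, so we may work over $\mathbb C$. Any nonzero element of $A_0^{\otimes n}$ has nonzero image in $\operatorname{End}(V')^{\otimes n}$ for some finite-dimensional module $V'$. Indeed, take $V'$ to be the quotient of $A_0$ by all sufficiently long paths.

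By density, the polynomial bracket (11) is skew and satisfies (5) on all of $\operatorname{Rep}(A_0,V)$. Skewness for all $V$ gives $\{\!\{x,y\}\!\}=-\{\!\{y,x\}\!\}^\circ$ on arrows. So (10) defines a double bracket on $A_0$.

Let $\Delta$ be its triple bracket minus $\{\!\{-,-,-\}\!\}_{\rm qP}$. By Van den Bergh's computation [V, Proposition 7.5.2 and §7.12], the difference between the two sides of (5), for $f_i=(x_i)_{p_iq_i}$, is
$$\Delta(x_1,x_2,x_3)_{p_3q_1,\,p_1q_2,\,p_2q_3}-\Delta(x_1,x_3,x_2)_{p_2q_1,\,p_1q_3,\,p_3q_2}.$$
This expression therefore vanishes on every representation.

Evaluate it on $V'\oplus V'\oplus V'$. Choose $p_3,q_1$ in the first summand, $p_1,q_2$ in the second, and $p_2,q_3$ in the third. The second term is then zero. The first is an arbitrary matrix entry of $\Delta(x_1,x_2,x_3)$ in $\operatorname{End}(V')^{\otimes3}$. Hence $\Delta=0$.

**Step 3: extension to $A$.** Let $\delta$ be a derivation from $A_0$ to an $A$-bimodule. By (8), extending $\delta$ to $A$ amounts to solving
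$$w_+^{-1}\delta(ab)w_-^{-1}=(w_+^{-1}\delta w_+)\gamma+\delta\gamma+\gamma(\delta w_-\,w_-^{-1}). \tag{12}$$
The three terms on the right are respectively strictly upper triangular, diagonal and strictly lower triangular, and are otherwise arbitrary. So there is exactly one extension.

Applying this in each argument shows that double and triple brackets extend uniquely from $A_0$ to $A$. In particular, the extended double bracket is quasi-Poisson.

**Step 4: the moment map.** Let $x=v_{ij}$, $\delta=\{\!\{x,-\}\!\}$ and $m=m_0+m_1+m_2$. The definitions give
$$c_2-c_1=(R_-+R_+)m_1,\qquad m_0ab+am_1b+abm_2=0 .$$
Using (10) and these two identities, we obtain
$$\begin{aligned}\delta(ab)&=\big((m_0)_L+c_1\big)ab+am_1b+ab\big((m_2)_U-c_2\big)\\&=-\big((m_0)_U+R_+m\big)ab-ab\big((m_2)_L+R_-m\big).\end{aligned}$$
The left side of (12) is therefore
$$-w_+^{-1}\big((m_0)_U+R_+m\big)w_+\gamma-\gamma w_-\big((m_2)_L+R_-m\big)w_-^{-1}.$$
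Its first term is upper triangular and its second is lower triangular. Taking diagonal parts gives
$$\{\!\{x,\gamma\}\!\}=-\tfrac12(m^0\gamma+\gamma m^0),\qquad m^0=e_j\otimes x-x\otimes e_i .$$
Taking the $(s,s)$ block and using skew-symmetry yields (9) for every arrow $x$. Both sides of (9) are derivations in $x$, so by Step 3 it holds on all of $A$. Theorem B is proved. ∎
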